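\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\bk}{\bm{k}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Extremal graphs in the Erd\H{o}s-Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $\bk=(k_1,\ldots,k_s)$ with $s\ge2$ and all $k_c\ge3$, the Erd\H{o}s-Rothschild problem asks which $n$-vertex graphs have the most $s$-edge-colourings without a $K_{k_c}$ in colour $c$, for any $c$. Pikhurko and Staden showed that these extremal graphs are complete multipartite when $n$ is large and $\bk$ has the strong extension property. We prove the following.
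\begin{itemize}
\item[(i)] For every $\bk$ and every $n$, every extremal graph is complete multipartite.
\item[(ii)] For $\bk=(k,\ldots,k)$, with any number $s$ of colours and any $k\ge k_0(s)$, we determine the maximum up to a factor $1+o(1)$ as $n\to\infty$. The extremal graphs have $(k-1)^t$ almost equal parts, for an explicit $t=t(s)$, and their colourings come from orthogonal arrays.
\item[(iii)] For large $n$, the Tur\'an graph with $16$ parts is the unique extremal graph for triangles in eight colours, and for $K_5$ in four or five colours. The second statement was conjectured by Pikhurko and Staden.
\end{itemize}
\end{abstract}

\section{Introduction}

Fix integers $s\ge2$ and $k_1\ge\ldots\ge k_s\ge3$, and put $\bk:=(k_1,\ldots,k_s)$. A \emph{colouring} of a graph $G$ is any map from $E(G)$ to $[s]:=\{1,\ldots,s\}$. It is \emph{valid} if there is no $c$ for which it contains a $K_{k_c}$ in colour $c$. Let $F(G;\bk)$ count the valid colourings of $G$, and let $F(n;\bk)$ be the largest such count for a graph with $n$ vertices. Graphs achieving it are \emph{extremal}. We abbreviate the constant sequence of length $s$ to $(k;s)$, and write $T_r(n)$ for the $r$-partite Tur\'an graph. We use $\log$ for the binary logarithm, and set $\log^+d:=\log\max\{d,1\}$.

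Erd\H{o}s and Rothschild~\cite{ER} raised the case $(3;2)$ in 1974. The table lists the constant sequences for which the extremal graph has been found for large $n$ (see the account in~\cite{GPPS}). The case $(3;5)$ is solved asymptotically in~\cite{Bot}.
\begin{center}
\begin{tabular}{ll|l|l}
$k$&$s$&extremal graph&reference\\\hline
any&$2,3$&$T_{k-1}(n)$&\cite{Yus,ABKS}\\
$3$&$4$&$T_4(n)$&\cite{ABKS,PY}\\
$3$&$6$&$T_8(n)$&\cite{Bot}\\
$3$&$7$&$T_8(n)$&\cite{PS}\\
$4$&$4$&$T_9(n)$&\cite{ABKS,PY}
\end{tabular}
\end{center}

Pikhurko, Staden and Yilma~\cite{PSY} reduced the asymptotic question to a finite one. A \emph{pattern} on $[r]$ gives each pair $ij$ a set $\phi(ij)\subseteq[s]$ in such a way that each graph $\phi^{-1}(c):=\{ij:c\in\phi(ij)\}$ is $K_{k_c}$-free. We set $\phi(ii):=\emptyset$.

\medskip\noindent\textbf{Problem $Q^*$}: \emph{Find the maximum $Q(\bk)$ of
\[
q(\phi,\ba):=\sum_{i,j\in[r]}\alpha_i\alpha_j\log^+|\phi(ij)|
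\]
over the \emph{feasible} triples $(r,\phi,\ba)$, in which $\phi$ is a pattern on $[r]$ with $|\phi(ij)|\ge2$ for $i\ne j$, and $\alpha_1,\ldots,\alpha_r$ are positive reals with sum $1$.}
\medskip

It is shown in~\cite{PSY} that $F(n;\bk)=2^{Q(\bk)n^2/2+o(n^2)}$, and that dropping the condition $|\phi(ij)|\ge2$ does not change the maximum. Triples attaining $Q(\bk)$ are \emph{optimal}. The sequence $\bk$ has the \emph{strong extension property} if the following holds for each optimal $(r,\phi,\ba)$: whenever $\phi$ is extended to a pattern on $[r]\cup\{0\}$ with $\sum_{i\in[r]}\alpha_i\log^+|\phi(0i)|=Q(\bk)$, there is $j\in[r]$ with $\phi(0i)=\phi(ji)$ for all $i\in[r]$. A colouring of a complete multipartite graph with parts $X_1,\ldots,X_r$ \emph{follows} $\phi$ if all edges between $X_i$ and $X_j$ have colours in $\phi(ij)$, for all $i\neq j$. Such a colouring is valid. The main theorem of Pikhurko and Staden gives the following.

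\begin{theorem}[{\cite[Theorem~1.6]{PS}}]\label{thm:PS}
Let $\bk$ have the strong extension property. For each $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that every extremal graph $G$ of order $n\ge n_0$ is complete multipartite, with parts $X_1,\ldots,X_r$ satisfying $\sum_i\big||X_i|/n-\alpha^*_i\big|<\varepsilon$ for some optimal $(r,\phi^*,\ba^*)$. All but a $2^{-\delta n}$ proportion of the valid colourings of $G$ follow the pattern of some optimal triple $(r,\phi,\ba)$.
\end{theorem}

\subsection{A general structural result}

For every $n$ and $\bk$, at least one extremal graph is complete multipartite~\cite{PSY}. When a non-monochromatic colour pattern of a clique is forbidden instead, all large extremal graphs are complete multipartite, by work of Balogh~\cite{Bal}, Benevides, Hoppen and Sampaio~\cite{BHS}, and Gupta, Pehova, Powierski and Staden~\cite{GPPS}. The last of these papers records the monochromatic case as open. Our first theorem settles it, by removing both hypotheses from the first conclusion of Theorem~\ref{thm:PS}.

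\begin{theorem}[Multipartite structure]\label{thm:main}
Let $s\ge2$ and $k_1,\ldots,k_s\ge3$. For every $n\ge1$, every $\bk$-extremal graph on $n$ vertices is complete multipartite.
\end{theorem}

The proof is elementary and does not use Theorem~\ref{thm:PS}. The description of the parts in Theorem~\ref{thm:PS} does need a hypothesis, since large $(k+1,k)$-extremal graphs have a part of bounded size~\cite[Theorem~1.13]{PS}.

\subsection{The uniform problem}

We next solve Problem $Q^*$ for infinitely many $k$, whatever the number of colours. Let $g(m):=\log s-\log^+(s-m)$ for $0\le m\le s$, and let
\[
a_j:=\sum_{i=0}^j(-1)^{j-i}\binom ji g(i)\qquad(1\le j\le s-1)
\]
be its forward differences at $0$. Define $t=t(s)$ as the least integer with $\sum_{j=1}^t\binom sja_j\ge\log s$. It exists by Lemma~\ref{lem:num}, and its first values are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
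$s$&$2,3$&$4,5$&$6,7$&$8,9,10$&$11,12$\\\hline
$t(s)$&$1$&$2$&$3$&$4$&$5$
\end{tabular}
\end{center}
Put $b_j:=a_j$ for $j<t$, choose $b_t$ so that $\sum_{j=1}^t\binom sjb_j=\log s$, and let
\[
\Lambda(k,s):=\log s-\sum_{j=1}^t\binom sj\frac{b_j}{(k-1)^j}.
\]
An \emph{$(s,t,p)$-array} is a set of words in $[p]^s$ in which every assignment of symbols to any $t$ coordinates occurs exactly once. This is an orthogonal array of strength $t$ and index one, also known as an MDS code.

\begin{theorem}\label{thm:uniform}
Let $s\ge2$ and $t=t(s)$. Suppose that $k\ge7$, or that $k\ge5$ and $s\le6$. Then $Q(k;s)\le\Lambda(k,s)$, with equality if and only if an $(s,t,k-1)$-array exists.

Suppose that one exists, and let $r:=(k-1)^t$. As $n\to\infty$,
\[
F(n;(k;s))=(C+o(1))\cdot2^{\Lambda(k,s)n^2/2},
\]
where $C>0$ depends only on $k$, $s$ and $n\bmod r$, and is given by~\eqref{eq:C}. For large $n$, every extremal graph is complete $r$-partite with parts of size $n/r+O(1)$, and it is $T_r(n)$ if $r$ divides $n$.
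\end{theorem}

\begin{corollary}\label{cor:cases}
The second part of Theorem~\ref{thm:uniform} applies in each of the following cases:
\begin{itemize}
\item[(a)] $s$ is arbitrary and $k\ge k_0(s)$;
\item[(b)] $k-1$ is a prime power and $k\ge\max\{s,5\}$;
\item[(c)] $s=4$ and $k\ge5$, $k\ne7$; or $s=5$ and $k\ge5$, $k\notin\{7,11\}$;
\item[(d)] $(k;s)=(5;6)$.
\end{itemize}
\end{corollary}

\subsection{The triangle problem and two cases of $K_5$}

In three new cases we identify the extremal graph for all large $n$.

\begin{theorem}\label{thm:16}
Let $\bk$ be $(3;8)$, $(5;4)$ or $(5;5)$. For all sufficiently large $n$, the unique $\bk$-extremal graph on $n$ vertices is $T_{16}(n)$.
\end{theorem}

The last two cases are Conjecture~6.1 of~\cite{PS}, where the constructions were also found. The first answers the second question of~\cite[Problem~1.12]{PS} negatively: for eight colours that question proposes $T_8(n)$ or $T_{12}(n)$.

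\subsection{Organisation of the paper}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. We solve Problem $Q^*$ for large cliques in Section~\ref{sec:uniform}, and for $(3;8)$ in Section~\ref{sec:triangle}. Section~\ref{sec:app} combines these solutions with Theorem~\ref{thm:PS} to prove the other results above. Section~\ref{sec:conc} discusses what remains open. No proof needs a computer search.

\section{A general structural result}\label{sec:main}

We show that a counterexample to Theorem~\ref{thm:main} forces an exact counting identity, and then that the identity cannot hold. In this section $\bk$ is omitted from the notation.

\subsection{Tools}

Write $H\vee H'$ for the join of two graphs and $\overline{K_\ell}$ for the edgeless graph of order $\ell$. Let $\chi$ be a valid colouring of $H$. Let $\Omega(\chi)$ be the set of maps $\psi:V(H)\to[s]$ such that the colouring stays valid when a new vertex is joined to each $y\in V(H)$ in colour $\psi(y)$. For $\psi,\psi'\in\Omega(\chi)$, let $L(\psi,\psi')$ be the set of colours allowed on an edge between two such new vertices. Thus $c\in L(\psi,\psi')$ exactly when $\psi^{-1}(c)\cap\psi'^{-1}(c)$ contains no $K_{k_c-2}$ of colour $c$. In particular,
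\begin{equation}\label{eq:mono}
L(\psi,\psi)\subseteq L(\psi,\psi').
\end{equation}
Validity is preserved by \emph{blowing up}, that is, by replacing vertices with independent sets and letting the new edges inherit their colours.

We use Zykov symmetrisation as in~\cite{PSY,BHS}. A \emph{twin} of $u$ is a vertex with the same neighbourhood.

\begin{lemma}[\cite{PSY,BHS}]\label{lem:sym}
Let $u,v$ be non-adjacent vertices of an extremal graph $G$. Then every valid colouring of $G-u-v$ has as many valid extensions to $G-v$ as to $G-u$, and replacing $v$ by a twin of $u$ gives an extremal graph.
\end{lemma}

\begin{proof}
Call the two numbers of extensions $\chi_u$ and $\chi_v$. Then $F(G)=\sum_\chi\chi_u\chi_v$, while the two possible replacements give graphs with $\sum_\chi\chi_u^2$ and $\sum_\chi\chi_v^2$ valid colourings. Extremality yields $\sum_\chi(\chi_u-\chi_v)^2\le0$.
\end{proof}

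The identity in the next lemma is closely related to the edge deletion lemma of~\cite{BHS}.

\begin{lemma}\label{lem:reduce}
Suppose that some extremal graph of order $n$ is not complete multipartite. Then there are a complete multipartite graph $R$ with at least one vertex and an integer $\ell\ge3$ such that $R\vee\overline{K_\ell}$ is extremal of order $n$, the graph $R\vee K_2$ has a valid colouring, and
\begin{equation}\label{eq:star}
\sum_{\psi'\in\Omega(\chi)}|L(\psi,\psi')|=|\Omega(\chi)|\quad\text{for every valid colouring $\chi$ of $R$ and every $\psi\in\Omega(\chi)$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose an extremal $G$ and distinct vertices $u,v,w$ with $vw\in E(G)$ and $uv,uw\notin E(G)$, so that the degree of $u$ is as small as possible. Let $R:=G[N(u)]$. If some $y\in V(R)$ were not adjacent to $v$, then replacing $y$ by a twin of $v$ would lower the degree of $u$. So $v$, and likewise $w$, is adjacent to all of $R$.

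Replace every non-neighbour of $u$, other than $v$ and $w$, by a twin of $u$. The graph is now the join of $R$ with a graph on $\ell\ge3$ vertices whose only edge is $vw$. Next pick a vertex of $R$, replace its non-neighbours by twins of it, and continue inside its neighbourhood in $R$. This makes $R$ complete multipartite. The resulting graph $G$ is extremal by Lemma~\ref{lem:sym}, and contains $R\vee K_2$. Replacing $v$ and $w$ by twins of $u$ would give $R\vee\overline{K_\ell}$, so that graph is extremal too.

Given $\chi$ and $\psi$, colour $G-u-v$ by using $\chi$ on $R$ and $\psi$ at each other vertex. The two sides of~\eqref{eq:star} count the extensions to $v$ and to $u$, so they agree by Lemma~\ref{lem:sym}. If $R$ had no vertices, then~\eqref{eq:star} would say that $s=1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails, and take $R$ and $\ell$ from Lemma~\ref{lem:reduce}. The next two lemmas contradict each other, which proves the theorem.

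\begin{lemma}\label{lem:single}
No part of $R$ has size one.
\end{lemma}

\begin{proof}
Suppose that $\{y\}$ is a part, and let $H:=R-y$. For a valid colouring $\chi$ of $H$, let $A$ be the symmetric matrix on $\Omega(\chi)$ with entries $|L(\psi,\psi')|$, and let $d(\psi)$ be its row sums. If $c\in L(\psi,\psi')$, then $\chi,\psi,\psi',c$ define a valid colouring of $H\vee K_2$. Let the vertex coloured by $\psi$ play the role of $y$. Then~\eqref{eq:star} says that this colouring has exactly $d(\psi)$ valid extensions to $H\vee K_3$. By symmetry it has $d(\psi')$ of them. So $d$ is constant on each component of the graph formed by the non-zero entries of $A$.

In the following sums we range over all $\chi$ and all components, writing $N$ for the size of a component and $d$ for its row sum. We have
\begin{align*}
F(n)=F(H\vee K_{1,\ell})&=\sum Nd^\ell,\\
F(n)\ge F(H\vee\overline{K_{\ell+1}})&\ge\sum N^{\ell+1},\\
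F(n)\ge F(H\vee K_{2,\ell-1})&\ge\sum N^2(d^2/N)^{\ell-1}.
\end{align*}
For the last line, note that $F(H\vee K_{2,\ell-1})$ is the sum of the $(\ell-1)$st powers of all entries of all the matrices $A^2$. On a component these entries have mean $d^2/N$, and we apply convexity.

Let $\lambda:=\frac{\ell-2}{2\ell-2}\in(0,1)$. The weighted AM--GM inequality gives
\[
Nd^\ell=(N^{\ell+1})^\lambda(N^{3-\ell}d^{2\ell-2})^{1-\lambda}\le\lambda N^{\ell+1}+(1-\lambda)N^{3-\ell}d^{2\ell-2}.
\]
Summing shows that all these inequalities are equalities. Fix $\chi$ with $\Omega(\chi)\ne\emptyset$. Then $\Omega(\chi)$ is a single component, $d=N$, and all entries of $A^2$ equal $N$. So each row of $A$ has sum $N$ and sum of squares $N$. Hence every entry of $A$ is $1$.

By~\eqref{eq:mono} there is now one colour $c$ with $L(\psi,\psi)=\{c\}$ for all $\psi\in\Omega(\chi)$. Thus no $\psi^{-1}(c)$ contains a $K_{k_c-2}$ of colour $c$, and changing any one value of $\psi$ to $c$ gives another element of $\Omega(\chi)$. Repeating this, we find that the constant map $\psi\equiv c$ lies in $\Omega(\chi)$. For this map $L(\psi,\psi)$ also contains every other colour, a contradiction.
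\end{proof}

\begin{lemma}\label{lem:big}
No part of $R$ has size at least two.
\end{lemma}

\begin{proof}
Suppose that $Y$ is such a part. Let $R$ have $M-2$ parts, so that $K_M$ has a valid colouring. In a valid colouring $\sigma$ of a complete graph, the \emph{list} of an edge $e$ is the set of colours that $e$ can be given, with all other edges unchanged, so that the colouring is valid. Call $e$ \emph{flexible} if its list has size at least two.

\begin{claim}\label{cl:delete}
Let $\sigma$ be a valid colouring of $K_M$, let $e$ be an edge, and let $v\notin e$ be a vertex. Then $e$ has the same list in $\sigma-v$ as in $\sigma$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $c$ is on the list of $e=wy$ in $\sigma-v$ but not in $\sigma$. Then $c\ne c':=\sigma(e)$, and recolouring $e$ with $c$ creates a $K_{k_c}$ of colour $c$ through $v,w,y$. Blow up $\sigma-v-w$ to a colouring $\chi$ of $R$ in which $y$ becomes $Y$. Let $\psi,\psi^*\in\Omega(\chi)$ be inherited from $w$ and $v$ respectively. Fix distinct $y_1,y_2\in Y$. For $T\subseteq\{1,2\}$, obtain $\psi_T$ from $\psi$ by changing the value at $y_i$ to $c$ for each $i\in T$. A clique meets $Y$ at most once, so $\psi_T\in\Omega(\chi)$ by the choice of $c$.

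For $\psi'\in\Omega(\chi)$ and $a\in[s]$, let $\iota_T$ be the indicator that $a\in L(\psi_T,\psi')$, and put
\[
\delta(\psi',a):=\iota_\emptyset-\iota_1-\iota_2+\iota_{12}.
\]
By~\eqref{eq:star}, the sum of all these numbers is zero. If $a\notin\{c,c'\}$, then $\delta(\psi',a)=0$. If $a=c$, then $\iota_1,\iota_2\le\iota_\emptyset$, and $\iota_{12}=\iota_1\iota_2$ because no clique contains both $y_1$ and $y_2$. Hence
\[
\delta(\psi',c)=(\iota_\emptyset-\iota_1)(\iota_\emptyset-\iota_2)\ge0.
\]
Exchanging the roles of $\iota_\emptyset$ and $\iota_{12}$ gives $\delta(\psi',c')\ge0$. So all the numbers vanish. But for $(\psi^*,c)$ we have $\iota_\emptyset=1$, as $\sigma(vw)=c$, and $\iota_1=\iota_2=0$, because of the clique through $v,w,y$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:box}
In a valid colouring of $K_M$, any simultaneous choice of colours from the lists is valid and has the same lists.
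\end{claim}

\begin{proof}[Proof of Claim]
Recolour one edge $f$ from its list. Its own list is unchanged. Any other edge $e$ misses some $v\in f$, so its list is unchanged by Claim~\ref{cl:delete}. Now recolour the edges one at a time.
\end{proof}

\begin{claim}\label{cl:flex}
For every valid colouring of $K_{M-1}$ and each of its vertices $w$, there is a valid extension to a new vertex $v$ in which $vw$ is flexible.
\end{claim}

\begin{proof}[Proof of Claim]
Blow up the colouring of $K_{M-1}-w$ to a colouring $\chi$ of $R$, and let $\psi$ be inherited from $w$. If $|L(\psi,\psi')|\ge2$ for some $\psi'$, we are done by keeping one vertex from each part. Otherwise~\eqref{eq:star} forces $|L(\psi,\psi')|=1$ for all $\psi'$. In particular $L(\psi,\psi)=\{c\}$ for some $c$. Let $v$ copy the colours at $w$, and give $vw$ colour $c$. This is a valid colouring $\sigma$ of $K_M$.

In $\sigma-v$, the colour-$c$ neighbourhood of $w$ contains no $K_{k_c-2}$ of colour $c$. So $c$ is on the list of every edge at $w$ in $\sigma-v$, and hence also in $\sigma$ by Claim~\ref{cl:delete}. By Claim~\ref{cl:box} we can give all edges at $w$ colour $c$. After this, $vw$ can take any colour. The lists have not changed, so $vw$ is flexible in $\sigma$.
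\end{proof}

Fix a vertex $w$ of $K_M$ and a valid colouring $\sigma$ with as many flexible edges at $w$ as possible. If $wy$ is not flexible, delete $y$ and add a vertex using Claim~\ref{cl:flex}. The other edges at $w$ keep their lists, by two applications of Claim~\ref{cl:delete}, and this contradicts the choice of $\sigma$. So all edges at $w$ are flexible.

Given an edge $wy$ and a colour $c$, we can therefore recolour all other edges at $w$ from their lists so as to avoid $c$. Then $wy$ can take colour $c$. By Claim~\ref{cl:box}, every edge at $w$ has list $[s]$, and all of them can be given any one colour $c$. It follows that $\sigma-w$ has no $K_{k_c-1}$ of colour $c$, for any $c$. So every edge of $\sigma-w$ has list $[s]$ in $\sigma-w$, and by Claim~\ref{cl:delete} also in $\sigma$.

By Claim~\ref{cl:box}, every colouring of $K_M$ is valid, so $M<k_c$ for all $c$. As $R\vee K_2$ has clique number $M$, every set $L(\psi,\psi')$ in~\eqref{eq:star} equals $[s]$. This contradicts~\eqref{eq:star}, since $s\ge2$.
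\end{proof}

\section{Forbidden large cliques}\label{sec:uniform}

In this section $p:=k-1$. We solve Problem $Q^*$ by bounding $g$ from below by a polynomial. If all colour graphs were known to be $p$-partite, this would be a linear programming bound for the energy of a code, of the kind used by Ashikhmin and Barg~\cite{AB} and by Cohn and Zhao~\cite{CZ}. The main task is to handle arbitrary $K_{p+1}$-free graphs.

\subsection{The intersection of sparse complements}

Let $V$ be a finite set with positive weights $\alpha_v$ summing to $1$, and write $\alpha(U):=\sum_{v\in U}\alpha_v$. Expectations refer to one vertex, or two independent vertices, chosen according to $\ba$. For a $K_{p+1}$-free graph $G$ on $V$, let $\nu_G(u,v)$ be $0$ if $uv$ is an edge and $1$ otherwise, including when $u=v$. The Motzkin--Straus theorem~\cite{MS} states that
\begin{equation}\label{eq:MS}
\sum_{u,v\in U}\alpha_u\alpha_v\nu_G(u,v)\ge\frac{\alpha(U)^2}{p}\qquad\text{for all }U\subseteq V.
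\end{equation}
Hence $\eta(G):=p\,\E\nu_G-1$ is non-negative.

The next lemma is a form of stability for Tur\'an's theorem in which vertices are deleted; see~\cite{PSS} for related results. We need a small constant that does not depend on $p$.

\begin{lemma}\label{lem:cover}
Every $K_{p+1}$-free graph $G$ on $V$ has $p$ disjoint independent sets, possibly empty, of total weight at least $1-3\eta(G)$. If $\eta(G)=0$, then $G$ is complete $p$-partite with parts of weight $1/p$.
\end{lemma}

\begin{proof}
Let $B(v)$ be the set of non-neighbours of $v$, including $v$, and let $x(v):=p\,\alpha(B(v))$. Then $\E x=1+\eta(G)$. Define
\[
w(v):=\min\{9/4,\ \max\{3-x(v),0\}\}.
\]
Let $I$ be a clique maximising $w(I):=\sum_{z\in I}w(z)$, chosen so that $w>0$ on $I$.

We bound $w(I)$ by a weighted version of the random ordering proof of the Caro--Wei inequality. Give the vertices independent exponential times with rates $\alpha_v$, and keep $v$ if it comes first in $B(v)$. The kept vertices form a clique, and $v$ is kept with probability $p\alpha_v/x(v)$. So $w(I)\ge p\,\E[w/x]$. Since $|I|\le p$ and $x\le3-w$ on $I$,
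\[
\sum_{z\in I}\alpha(B(z))\le3-\E[w/x].
\]
A vertex in none of the sets $B(z)$, $z\in I$, could be added to $I$, so it has $x\ge3$. Therefore the vertices in at least two of these sets have total weight at most $2-\E[w/x]+\PP(x\ge3)$.

For $z\in I$, let $C_z$ consist of the vertices with $x<15/8$ that lie in $B(z)$ and in no other $B(z')$, $z'\in I$. If $v,v'\in C_z$ were adjacent, then $(I\setminus\{z\})\cup\{v,v'\}$ would be a clique with $w(v)+w(v')>9/4\ge w(z)$. So the sets $C_z$ are independent. The weight outside their union is at most
\[
\E\big[\,2-w/x+\mathbf 1_{x\ge3}+\mathbf 1_{x\ge15/8}\,\big].
\]
It suffices to show that the expression in brackets is always at most $3(x-1)$. For $x\le3/4$ this is the inequality $3x+9/(4x)\ge5$, which follows from AM--GM. For $3/4<x<3$ it says that $3(x-1)^2/x\ge\mathbf 1_{x\ge15/8}$. Here the left side increases for $x\ge1$ and equals $49/40$ at $15/8$. For $x\ge3$ it says that $4\le3(x-1)$.

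If $\eta(G)=0$, the independent sets cover $V$, and $1/p=\E\nu_G\ge\sum_z\alpha(C_z)^2\ge1/p$. Equality gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:product}
If $G_1,\ldots,G_j$ are $K_{p+1}$-free graphs on $V$, then
\[
\E\prod_{c=1}^j\nu_{G_c}\ge p^{-j}\Big(1-\frac{6(j-1)}j\sum_{c=1}^j\eta(G_c)\Big).
\]
\end{lemma}

\begin{proof}
Fix $c_0\in[j]$ and put $y:=3\sum_{c\ne c_0}\eta(G_c)$. Intersecting the sets given by Lemma~\ref{lem:cover} for all $c\ne c_0$ gives $p^{j-1}$ disjoint sets of total weight at least $1-y$. Each is independent in every $G_c$ with $c\ne c_0$. Apply~\eqref{eq:MS} to $G_{c_0}$ in each of these sets and use the Cauchy--Schwarz inequality. The expectation is then at least $p^{-j}\max\{1-y,0\}^2\ge p^{-j}(1-2y)$. Now average over $c_0$.
\end{proof}

\subsection{Solving Problem $Q^*$ via a polynomial bound}

Let $P(m):=\sum_{j=1}^tb_j\binom mj$ and $\rho_j:=\binom{s-1}{j-1}b_j/b_1$.

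\begin{lemma}\label{lem:num}
The integer $t\le s-1$ exists, and $b_1,\ldots,b_t>0$. Moreover:
\begin{itemize}
\item[(i)] $P(m)\le g(m)$ for all integers $0\le m\le s$, with equality exactly when $m\le t-1$ or $m=s$;
\item[(ii)] if $p\ge6$, or if $p\ge4$ and $s\le6$, then
$\displaystyle\theta:=\sum_{j=2}^t\frac{6(j-1)}j\,\rho_j\,p^{1-j}<1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m\le s-2$ we have $g(m+1)-g(m)=\frac1{\ln2}\int_0^1\frac{dy}{s-m-y}$. Taking $j-1$ further differences gives
\[
\binom{s-1}{j-1}a_j=\frac1{\ln2}\int_0^1\frac1{s-y}\prod_{i=1}^{j-1}\frac{s-i}{s-i-y}\,dy.
\]
Consequently,
\begin{equation}\label{eq:aj}
0<a_1\le\binom{s-1}{j-1}a_j\le\frac{s-1}{s-j}\,a_1\qquad(1\le j\le s-1).
\end{equation}
As $sa_1>1/\ln2$, we obtain $\sum_{j<s}\binom sja_j\ge sa_1\sum_{j<s}1/j>\log s$. So $t$ exists, and $0<b_t\le a_t$ by its minimality.

We claim that $b_t<a_t$. Otherwise $P$ interpolates $g$ at $0,\ldots,t$, and $P(s)=\log s$. Lagrange's formula then gives $\sum_{i=0}^t\lambda_i\log(s-i)=0$ for some non-zero rationals $\lambda_i$. This is impossible, because some prime divides exactly one of $s-t,\ldots,s$. Indeed, if $s-t\le t+1$, Bertrand's postulate gives a prime in $(s/2,s]$, and it lies in this range. If $s-t>t+1$, we use Sylvester's theorem~\cite{Syl} that a product of $t+1$ consecutive integers, all larger than $t+1$, has a prime factor larger than $t+1$.

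Part (i) now follows from $P(s)=g(s)$ and Newton's formula $g(m)=\sum_{j=1}^ma_j\binom mj$, which holds for $m\le s-1$.

For (ii) we may assume that $t\ge2$, so $s\ge4$ and $b_1=a_1$. If $s\ge7$, then~\eqref{eq:aj} gives $\rho_2\le6/5$, $\rho_3\le3/2$ and $\rho_j\le j$ for all $j$. Since $p\ge6$,
\[
\theta\le\frac35+\frac16+6\sum_{i\ge3}i\,6^{-i}=\frac35+\frac16+\frac8{75}<1.
\]
For $s=4$ and $s=5$ we have $t=2$, with $b_2=\frac16\log\frac{81}{64}$ and $b_2=\frac1{10}\log\frac{1024}{625}$ respectively. These give $\rho_2<0.41$ and $\rho_2<0.89$. For $s=6$ we have $t=3$, $b_2=\log\frac{25}{24}$ and $20b_3=\log6-6\log\frac65-15\log\frac{25}{24}$, so $\rho_2<1.12$ and $\rho_3<0.24$. In all three cases $\theta\le3\cdot1.12/4+4\cdot0.24/16=0.9$.
\end{proof}

A set of words of length $s$ defines a pattern, in which $\phi(ij)$ is the set of coordinates where the words $i$ and $j$ differ. Each colour graph is $p$-partite if the alphabet has size $p$. We write $\bu$ for the uniform weighting.

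\begin{proposition}\label{prop:uniform}
For $k,s$ as in Theorem~\ref{thm:uniform}, we have $Q(k;s)\le\Lambda(k,s)$. The feasible triples attaining $\Lambda(k,s)$ are exactly the triples $(p^t,\phi,\bu)$ in which $\phi$ is defined by an $(s,t,p)$-array. If there is such an array, then $(k;s)$ has the strong extension property.
\end{proposition}

\begin{proof}
Let $(r,\phi,\ba)$ be feasible. Write $\nu_c$ and $\eta_c$ for the quantities associated with $\phi^{-1}(c)$, and let $\mu:=\sum_c\nu_c$. Then $\mu(i,i')=s-|\phi(ii')|$, and $\binom\mu j=\sum_{|S|=j}\prod_{c\in S}\nu_c$. We use $\E\nu_c=(1+\eta_c)/p$ for $j=1$ and Lemma~\ref{lem:product} for $j\ge2$. This gives
\begin{equation}\label{eq:chain}
\log s-q(\phi,\ba)=\E g(\mu)\ge\E P(\mu)\ge\sum_{j=1}^t\binom sj\frac{b_j}{p^j}+\frac{(1-\theta)b_1}p\sum_{c\in[s]}\eta_c.
\end{equation}
As $\theta<1$, we get $q(\phi,\ba)\le\Lambda(k,s)$.

Suppose that equality holds. Then every $\eta_c$ is zero, so every colour graph is complete $p$-partite. Recording the parts that contain each vertex identifies $[r]$ with a set of words in $[p]^s$ that defines $\phi$. Distinct words agree in at most $s-2$ coordinates by feasibility, and hence in at most $t-1$ by Lemma~\ref{lem:num}(i). Also $\E\prod_{c\in S}\nu_c=p^{-t}$ whenever $|S|=t$, so each of the $p^t$ assignments to $S$ has weight exactly $p^{-t}$. Each assignment occurs in at most one word. Thus the words form an array and $\ba=\bu$.

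Conversely, distinct words of an array agree in at most $t-1\le s-2$ coordinates. So an array gives a feasible triple, with equality throughout~\eqref{eq:chain}.

Finally, extend the pattern of an array to a vertex $0$. In each colour $c$, the vertex $0$ has no neighbour in some part $z_c\in[p]$. Let $m(i)$ be the number of coordinates in which the word $i$ agrees with $z=(z_1,\ldots,z_s)$. The array property gives $\E\binom mj=\binom sjp^{-j}$ for $j\le t$. Therefore
\[
\E\log^+|\phi(0i)|\le\log s-\E g(m)\le\log s-\E P(m)=\Lambda(k,s).
\]
Suppose that equality holds. Some word agrees with $z$ in the first $t$ coordinates, and by Lemma~\ref{lem:num}(i) it equals $z$. Every other word $i$ differs from $z$ in at least two coordinates, so equality in the first step forces $\phi(0i)=\phi(zi)$. Also $\phi(0z)=\emptyset$, as required.
\end{proof}

\section{Forbidden triangles in eight colours}\label{sec:triangle}

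For $p=2$ we need a sharper bound than Lemma~\ref{lem:product}. The following is a linear version of~\cite[Lemma~3.3]{PS}, and can also be extracted from the proof given there.

\begin{lemma}\label{lem:pair}
Let $p=2$. Any two triangle-free graphs $G_1,G_2$ on $V$ satisfy
\[
\E[\nu_{G_1}\nu_{G_2}]\ge\frac14-\frac{\eta(G_1)+\eta(G_2)}8.
\]
\end{lemma}

\begin{proof}
We must show that $\E[\nu_{G_1}\nu_{G_2}+(\nu_{G_1}+\nu_{G_2})/4]\ge1/2$. Allow zero weights, and choose $\ba$ minimising this quadratic form, with support as small as possible. If two vertices of the support were adjacent in neither graph, the form would be linear as weight moves between them, and we could shrink the support. So the two graphs cover all pairs of the support, which has at most five vertices because $R(3,3)=6$.

If it has five, the graphs induce complementary $5$-cycles on it, and the form equals $\frac14+\frac54\sum_v\alpha_v^2\ge\frac12$. Otherwise both graphs are bipartite on the support. Then $\E[\nu_{G_1}\nu_{G_2}]\ge\frac14$ and $\E\nu_{G_c}\ge\frac12$ by the Cauchy--Schwarz inequality.
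\end{proof}

\begin{proposition}\label{prop:eight}
We have $Q(3;8)=31/16$. The optimal triples are the triples $(16,\phi,\bu)$ in which $\phi$ is defined by the rows of a Hadamard matrix of order $8$ and their negatives. The sequence $(3;8)$ has the strong extension property.
\end{proposition}

\begin{proof}
For $d\in\{0,\ldots,8\}$, direct evaluation gives $\log^+d\le d(20-d)/32$, with equality exactly for $d\in\{0,4,8\}$. Equivalently,
\begin{equation}\label{eq:eight}
g(m)\ge\frac1{32}\left(5m+2\binom m2\right),\quad\text{with equality exactly for }m\in\{0,4,8\}.
\end{equation}
In the notation of~\eqref{eq:chain}, Lemma~\ref{lem:pair} now gives
\[
3-q(\phi,\ba)\ge\frac1{32}\left(5\Big(4+\frac12\sum_c\eta_c\Big)+2\Big(7-\frac78\sum_c\eta_c\Big)\right)=\frac{17}{16}+\frac3{128}\sum_c\eta_c.
\]
So $q(\phi,\ba)\le31/16$. The stated triples attain this value, since each of their words is at distance $4$ from fourteen words and at distance $8$ from one.

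In the case of equality, each colour graph is complete bipartite with parts of weight $1/2$. So $\phi$ is defined by column vectors $h_i\in\{\pm1\}^8$ with $\sum_i\alpha_ih_i=0$. By~\eqref{eq:eight}, any two of them are orthogonal or opposite. For $c\ne c'$ we have $\frac14=\E[\nu_c\nu_{c'}]=\frac14\big(1+(\sum_i\alpha_ih_{ic}h_{ic'})^2\big)$, so $\sum_i\alpha_ih_ih_i^\intercal$ is the identity matrix. Hence the vectors lie on exactly eight orthogonal lines, each of weight $1/8$. As their weighted sum is zero, each line contains two opposite vectors of weight $1/16$.

As in Proposition~\ref{prop:uniform}, a new vertex gives a word $z\in\{\pm1\}^8$. Its number $m$ of agreements with a random $h_i$ satisfies $\E m=4$ and $\E\binom m2=7$. By~\eqref{eq:eight}, its contribution is at most $31/16$, and equality requires all inner products $z\cdot h_i$ to lie in $\{0,\pm8\}$. They cannot all vanish, so $z=h_j$ for some $j$. Equality then forces $\phi(0i)=\phi(ji)$ for all $i$.
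\end{proof}

\section{Applications of Theorem~\ref{thm:PS}}\label{sec:app}

Suppose that $\bk$ has the strong extension property and that all optimal triples have the form $(r,\phi,\bu)$ with the same $r$. For each optimal pattern let $D_\phi$ be the matrix $(\log^+|\phi(ij)|)_{i,j\in[r]}$. Summing over the optimal patterns, define
\begin{equation}\label{eq:C}
Z(\bx):=\sum_\phi2^{\bx^\intercal D_\phi\bx/2}\qquad\text{and}\qquad C:=\max_{\bx\in\mathcal X_n}Z(\bx),
\end{equation}
where $\mathcal X_n$ is the set of $\bx\in\mathbb R^r$ with $\sum_ix_i=0$ and $n/r+x_i\in\mathbb Z$ for all $i$. This set depends only on $n\bmod r$. The maximisation is a normalised form of the perfect colouring problem of~\cite{PS}.

\begin{lemma}\label{lem:exact}
Under these assumptions, $C$ is attained at finitely many points, and $F(n;\bk)=(C+o(1))2^{Q(\bk)n^2/2}$. For large $n$, every extremal graph is complete $r$-partite with part sizes $n/r+x_i$, for some maximiser $\bx$. If $r$ divides $n$, the only maximiser is $\bm0$.
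\end{lemma}

\begin{proof}
Let $\bx\ne\bm0$ have sum zero. For all small $\varepsilon\ne0$, the triple $(r,\phi,\bu+\varepsilon\bx)$ is feasible but not optimal. Hence $\bx^\intercal D_\phi\bu=0$ and $\bx^\intercal D_\phi\bx<0$. So $Z(\bx)<Z(\bm0)$, and $Z$ tends to zero at infinity on $\mathcal X_n$. Thus $C$ is attained at finitely many points, and all other values on $\mathcal X_n$ are bounded away from $C$.

With part sizes $n/r+x_i$, exactly $2^{Q(\bk)n^2/2+\bx^\intercal D_\phi\bx/2}$ colourings follow $\phi$. For bounded $\bx$, the number that follow two different patterns is smaller by a factor $2^{\Omega(n^2)}$. So $F(n;\bk)\ge(C-o(1))2^{Q(\bk)n^2/2}$. By Theorem~\ref{thm:PS}, a large extremal graph is complete $r$-partite, and its vector $\bx$ satisfies $F(n;\bk)\le(1+o(1))Z(\bx)2^{Q(\bk)n^2/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:cases}]
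The theorem follows from Proposition~\ref{prop:uniform} and Lemma~\ref{lem:exact}. For the corollary we need an $(s,t,p)$-array with $p=k-1$. Such an array is a decomposition of the complete $s$-partite $t$-uniform hypergraph with parts of size $p$ into cliques of order $s$. This exists for all $p\ge p_0(s)$ by Keevash~\cite[Theorem~1.7]{Kee}, giving (a).

Extended Reed--Solomon codes give arrays when $p$ is a prime power and $s\le p+1$, and the hexacode is a $(6,3,4)$-array. For $t=2$, an array is equivalent to $s-2$ mutually orthogonal Latin squares of order $p$. Two such squares exist for all $p\ge3$ except $6$, and three exist for all $p\ge4$ with $p\notin\{6,10\}$. See~\cite{Hand} for these facts, which give (b)--(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
In each case Lemma~\ref{lem:exact} applies with $r=16$. It suffices to show that every maximiser $\bx$ is \emph{balanced}, meaning that its coordinates differ by at most one. The set of optimal patterns is invariant under permutations of $[16]$. So suppose that $\bx$ is a maximiser whose largest and smallest coordinates are $x_1$ and $x_{16}$, with $\Delta:=x_1-x_{16}\ge2$. Obtain $\bx'$ by moving one unit from $x_1$ to $x_{16}$. This increases $\sum_{i<j}x_ix_j$ by $\Delta-1$.

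\medskip\noindent\textbf{Case 1:} $\bk=(5;5)$. Each word of a $(5,2,4)$-array agrees in one coordinate with each of the other $5\cdot3=15$ words. So all sets $\phi(ij)$ have size $4$, and $Z(\bx')=4^{\Delta-1}Z(\bx)$, a contradiction.

\medskip\noindent\textbf{Case 2:} $\bk=(3;8)$. The sets $\phi(ij)$ have size $8$ on a perfect matching and size $4$ elsewhere. The sum of $x_ix_j$ over the matching falls by at most $\Delta$. So each term of $Z$ is multiplied by at least $4^{\Delta-1}2^{-\Delta}\ge1$. The terms in which $1$ is matched to $16$ increase strictly, a contradiction.

\medskip\noindent\textbf{Case 3:} $\bk=(5;4)$. Fix a word $i$ of a $(4,2,4)$-array and a coordinate $c$. Of the four words with a given symbol at $c$, different from that of $i$, exactly three agree with $i$ somewhere. So exactly three words differ from $i$ everywhere, and they have distinct symbols at $c$. As $c$ was arbitrary, the words split into four \emph{groups} of size four, with $|\phi(ij)|=4$ inside groups and $|\phi(ij)|=3$ between them.

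For such a partition, let $W$ be the sum of the squared deviations of the $x_i$ from their group means. Expanding the quadratic form shows that $Z$ is a constant multiple of
\[
z(\bx):=(8/9)^{\|\bx\|^2}\,\E\big[(9/16)^W\big],
\]
where the partition is uniformly random and the norm is Euclidean. We have $\E W=\frac45\|\bx\|^2$, and a balanced vector has squared norm at most $4$. By Jensen's inequality, a balanced vector therefore satisfies
\begin{equation}\label{eq:bal}
z\ge(8/9)^4(9/16)^{16/5}>0.098.
\end{equation}

Compare the terms of $Z(\bx')$ and $Z(\bx)$. If $1$ and $16$ share a group, the term increases. Pair off the other partitions by exchanging $1$ and $16$. For such a pair, take the two triples that complete the groups of $1$ and $16$, and let $h\le3\Delta$ be the absolute difference of the sums of $\bx$ over them. It is an integer. With $\kappa:=\ln(4/3)$, the contribution of the pair is multiplied by
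\[
3^{\Delta-1}\,\frac{\cosh((\Delta-2)\kappa h/2)}{\cosh(\Delta\kappa h/2)}\ge3^{\Delta-1}(3/4)^h.
\]
For $\Delta=2$ the left side exceeds $1$, since $\cosh6\kappa<2.9$. The right side exceeds $1$ if $\Delta\ge5$, if $\Delta=4$ and $h\le11$, or if $\Delta=3$ and $h\le7$. As $\bx$ is a maximiser, we must have $\Delta\in\{3,4\}$ and $h\ge3\Delta-1$ for some pair.

Two disjoint sets of four coordinates then have sums differing by $h+\Delta\ge11$, so $\|\bx\|^2\ge121/8>15$. Also at least three coordinates equal the minimum, namely $x_{16}$ and two from the lower triple. The group of $1$ avoids three given indices with probability $\binom{12}3/\binom{15}3<\frac12$. If it contains a minimum coordinate, then $W\ge\Delta^2/2\ge9/2$. Hence
\[
z(\bx)\le(8/9)^{15}\cdot\frac{1+(3/4)^9}2<0.092,
\]
which contradicts~\eqref{eq:bal}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The uniform problem}

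We have not shown that the extremal graph in Theorem~\ref{thm:uniform} is $T_r(n)$ for every residue of $n$, although we expect this. By Lemma~\ref{lem:exact}, it would follow if all maximisers in~\eqref{eq:C} were balanced.

A solution for all $k$ and $s$ would have to decide questions in design theory. For example, Theorem~\ref{thm:uniform} gives $Q(7;4)<\Lambda(7,4)$, because there is no pair of orthogonal Latin squares of order $6$. It also shows that $Q(11;5)=\Lambda(11,5)$ if and only if there are three mutually orthogonal Latin squares of order $10$.

Even when no array exists, the upper bound is accurate to within an error exponentially small in $s$.

\begin{corollary}
Let $k\ge7$ and let $X$ be binomial with parameters $s$ and $1/(k-1)$. Then, uniformly in $k$,
\[
Q(k;s)=\E\log^+(s-X)+O(2^{-\Omega(s)}).
\]
\end{corollary}

\begin{proof}
The pattern of all words in $[k-1]^s$ gives $Q(k;s)\ge\E\log^+(s-X)$. The bound $\Lambda(k,s)$ exceeds this by $\E[g(X)-P(X)]\le\PP(X\ge t)\log s$. By~\eqref{eq:aj} and $(s-1)a_1\le1/\ln2$, we have $\binom sja_j\ln2\le\frac1j+\frac1{s-j}$. The sum of these bounds over $j\le s/3$ is $\ln s+\gamma-\ln2+o(1)$, where $\gamma<\ln2$ is Euler's constant. So $t>s/3$ for large $s$. As $\E X\le s/6$, Hoeffding's inequality finishes the proof.
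\end{proof}

\subsection{The triangle problem}

We do not determine $F(n;(3;s))$ for any $s\ge9$. The first question of~\cite[Problem~1.12]{PS} asks whether $T_{4\ell}(n)$ is the extremal graph for $4\ell-1$ colours, and it too has a negative answer. Take $s=11$. The binary words of even weight give
\[
Q(3;11)\ge\frac{55+330\cdot2+462\log6+165\cdot3+11\log10}{1024}>2.38.
\]
On the other hand, by~\cite[Lemma~7]{PSY}, $\log F(T_{12}(n);(3;11))\le(q(\phi,\bu)+o(1))n^2/2$ for some pattern $\phi$ on $[12]$ with all $\phi(ij)$, $i\ne j$, non-empty. By Mantel's theorem these sets have average size at most $6$, so $q(\phi,\bu)\le\frac{11}{12}\log6<2.37$.

\end{document}
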